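\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\title[Codes with inner products in an interval]{The exact range of the Levenshtein-type bounds for spherical codes with inner products in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\widetilde p}
\newcommand{\Fge}{\mathcal F_{\geq}}
\newcommand{\Fgt}{\mathcal F_{>}}

\begin{document}

\begin{abstract}
Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova bounded the cardinality of spherical codes with inner products in $[\ell,s]$, and the energy of codes with inner products in $[\ell,1)$, under an $\ell$-strengthened Krein condition that had to be tested numerically. We remove this hypothesis in every dimension and every degree. The linear programming certificates for the two bounds are valid if and only if the zeros of the Levenshtein-type polynomial have nonpositive sum. In degree $2k$ this is automatic when $\ell$ does not exceed the smallest zero of the Gegenbauer polynomial of degree $k+1$, while for each larger $\ell$ the cardinality bound is false for some $s$. We also prove the conjecture of the same authors that the values of $\ell$ satisfying their Krein condition form an interval.
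\end{abstract}

\maketitle

\section{Introduction}

Levenshtein's bounds \cite{Lev} on the size of a spherical code, the universal optimality theorem of Cohn and Kumar \cite{CK}, and the universal lower bounds on energy from \cite{BDHSS-CA} share one mechanism. A quadrature formula singles out a polynomial, and the main work is to show that its Gegenbauer coefficients are nonnegative. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{BDHSS} carried this scheme over to codes whose diameter is also restricted, but left the positivity step conditional. The purpose of this paper is to settle that step.

Let $n\ge2$ and $-1\le\ell<s<1$. We write $\mathcal A(n;[\ell,s])$ for the largest size of a finite set (a \emph{code}) $C\subset\mathbb S^{n-1}$ in which all inner products of distinct points lie in $[\ell,s]$. A function $h$ is \emph{absolutely monotone} if $h^{(j)}\ge0$ on $[-1,1)$ for all $j\ge0$. For such $h$, let $\mathcal E(n,M,\ell;h)$ be the infimum of
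\[ E(C;h):=\sum_{\xi,\eta\in C,\ \xi\ne\eta}h(\langle\xi,\eta\rangle) \]
over the $M$-point codes with all inner products at least $\ell$.

Every polynomial has an expansion $F=\sum F_iP_i^{(n)}$ in Gegenbauer polynomials, $P_i^{(n)}(1)=1$. It is \emph{positive definite}, written $F\in\Fge$, if all $F_i\ge0$. We write $F\in\Fgt$ if $F_i>0$ for $0\le i\le\deg F$. The linear programming bounds \cite{DGS,KL,Y} state that, for $F\in\Fge$,
\begin{align}
\mathcal A(n;[\ell,s])&\le F(1)/F_0 &&\text{if $F_0>0$ and $F\le0$ on $[\ell,s]$}, \label{LP1}\\
\mathcal E(n,M,\ell;h)&\ge M(MF_0-F(1)) &&\text{if $F\le h$ on $[\ell,1)$}. \label{LP2}
\end{align}
The set of polynomials allowed in \eqref{LP1} is denoted by $\mathcal F_{n,\ell,s}$.

Fix $k\ge1$. As in \cite{BDHSS}, let $t_{j,i}$, $t_{j,i}^{1,0}$, and $t_{j,i}^{1,\ell}$, $1\le i\le j$, be the zeros, in increasing order, of $P_j^{(n)}$ and of the adjacent polynomials $P_j^{1,0}$ and $P_j^{1,\ell}$ recalled below. We call the pair $(\ell,s)$ \emph{admissible} if
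\[ -1\le\ell<t_{k,1}^{1,0},\qquad t_{k,k}^{1,0}<s<\min\{1,t_{k,k}^{1,\ell}\}. \]
Such a pair determines a Levenshtein-type polynomial
\[ f_{2k}^{(n,\ell,s)}(t)=(t-\ell)(t-s)\prod_{i=1}^{k-1}(t-\beta_i)^2. \]
The main result of \cite{BDHSS}, Theorem 4.7, uses this polynomial in \eqref{LP1} and an associated Hermite interpolant in \eqref{LP2}. It assumes the \emph{$\ell$-strengthened Krein condition}
\begin{equation}\label{Krein}
(t-\ell)P_i^{1,\ell}(t)P_j^{1,\ell}(t)\in\Fgt,\qquad 0\le i,j\le k,\quad (i,j)\ne(k,k).
\end{equation}
For $\ell=-1$ this goes back to Gasper \cite{Gas}. For $\ell>-1$ it was tested in \cite{BDHSS} on a grid of values of $\ell$, with results tabulated for $n,k\le10$, and it was conjectured to hold on an interval \cite[Conjecture 4.2]{BDHSS}. Hypotheses of Krein type remain in the later versions of the theory for Hamming spaces \cite{BDHSS-H} and for spherical codes avoiding an interval \cite{BCDG}. Explicit conditions are known in degree $2$ \cite{DGS} and degree $4$ \cite[Section 5.4]{BDHSS}, and a number of particular codes are treated in \cite{BCD}.

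Our main result, Theorem \ref{main}, replaces \eqref{Krein} by the single inequality
\begin{equation}\label{Sigma}
\Sigma:=\ell+s+2(\beta_1+\dots+\beta_{k-1})\le0,
\end{equation}
which is necessary as well as sufficient for the certificates to be valid. It holds for every admissible pair with $\ell\le t_{k+1,1}$ or $\ell+s\le-2/n$. Since \eqref{Krein} forces $\ell<t_{k+1,1}$, the theorem of \cite{BDHSS} is a special case. The threshold $t_{k+1,1}$ is best possible: beyond it the bounds themselves can be false (Theorem \ref{sharp}). Although \eqref{Krein} is no longer needed, we also prove the conjecture about it (Theorem \ref{conj}).

The new ingredient is to expand $\prod(t-\beta_i)$ in the Gegenbauer polynomials of dimension $n+2$, rather than in the $P_j^{1,\ell}$. Negative coefficients may occur. However, when consecutive terms are paired, the leading pair turns out to be the worst one, and \eqref{Sigma} controls it.

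Section 2 contains inequalities for products of adjacent polynomials. In Section 3 we recall the construction of $f_{2k}^{(n,\ell,s)}$ and obtain the expansion just described. The bounds and their sharpness are proved in Section 4, and the conjecture in Section 5. Examples are collected in Section 6.

\section{Adjacent polynomials and positive definiteness of their products}

Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}dt$, and let $d\chi:=(1-t)d\mu$. Denote by $G_j$, $p_j$, and $q_j$ the \emph{monic} orthogonal polynomials for $d\mu$, $d\chi$, and $(1+t)d\chi$. They are positive multiples of $P_j^{(n)}$, $P_j^{1,0}$, and $P_j^{(n+2)}$, respectively. Polynomials with a negative index are zero. Put
\[ \tp_j(t):=(-1)^jp_j(-t),\qquad N_j:=\int p_j^2\,d\chi,\qquad \widehat N_j:=\int q_j^2\,(1+t)\,d\chi. \]
Let $\sigma_0=\lambda_0=\Lambda_0=0$ and, for $j\ge1$,
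\[ \sigma_j:=\frac{j}{2j+n-2},\qquad \lambda_j:=\sigma_j(1-\sigma_{j-1}),\qquad \Lambda_j:=\sigma_j(1-\sigma_{j+1}). \]
The standard formulas for Jacobi polynomials \cite[Chapter IV]{Sze} give $p_j=t^j+\sigma_jt^{j-1}+\cdots$, $\widehat N_j/\widehat N_{j-1}=\Lambda_j$, and
\begin{equation}\label{rec}
\begin{gathered}
G_{j+1}=tG_j-\lambda_jG_{j-1},\qquad q_{j+1}=tq_j-\Lambda_jq_{j-1},\\
p_{j+1}=(t+\sigma_{j+1}-\sigma_j)p_j-\sigma_j(1-\sigma_j)p_{j-1}.
\end{gathered}
\end{equation}
Orthogonality and a comparison of the two highest coefficients yield
\begin{gather}
p_j=G_j+\sigma_jp_{j-1}=q_j+\sigma_jq_{j-1},\qquad
\tp_j=G_j-\sigma_j\tp_{j-1}=q_j-\sigma_jq_{j-1},\label{con1}\\
(t-1)p_j=G_{j+1}-(1-\sigma_j)G_j,\qquad (t+1)q_j=p_{j+1}+(1-\sigma_{j+1})p_j.\label{con2}
\end{gather}
We shall use the elementary inequalities
\begin{equation}\label{ineq}
\tfrac1n=\sigma_1\le\sigma_2\le\dots\le\tfrac12,\quad \sigma_{j+1}-\sigma_j\le\tfrac1n,\quad
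\sigma_j^2\le\Lambda_j\le\lambda_j,\quad \Lambda_j\le\Lambda_{j+1}.
\end{equation}
The last one follows from $4\Lambda_j=1-\frac{n(n-2)}{(2j+n-2)(2j+n)}$, $j\ge1$.

In any system $\{\Phi_j\}$ of monic orthogonal polynomials, $\Phi_{j-1}/\Phi_j$ is a sum of simple fractions with positive residues. Consequently,
\begin{equation}\label{ratio}
\text{for $a<j$, $\Phi_a/\Phi_j$ is positive and decreasing to the right of the zeros of $\Phi_j$.}
\end{equation}

We write $A\succeq B$ if $A-B\in\Fge$. By \eqref{con1}, $p_j\in\Fgt$. Since $q_j$ is the even or the odd part of $p_j$, we also have $q_j\succeq G_j\succeq0$. It is classical (see \cite{DGS,Gas}) that $G_aG_m\succeq0$, with positive coefficients at $G_{a+m}$ and $G_{|a-m|}$. Hence $\Fge$ and $\Fgt$ are closed under multiplication, and $p_jG_j\in\Fgt$.

The induction in the next lemma is of the kind used by Askey \cite{Ask} and Szwarc \cite{Szw} to prove nonnegativity of linearization coefficients.

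\begin{lemma}\label{XY}
Let $(\Phi_a,\omega_a)$ stand for either $(G_a,\lambda_a)$ or $(q_a,\Lambda_a)$. For $0\le m\le a$,
\[ X_{a,m}:=\Phi_aq_m-\Phi_{a+1}q_{m-1}\succeq0,\qquad Y_{a,m}:=\Phi_aq_m-\omega_a\Phi_{a-1}q_{m-1}\succeq0. \]
\end{lemma}

\begin{proof}
For $m=0$ both polynomials equal $\Phi_a$. For $m\ge1$, expanding $t\Phi_aq_{m-1}$ in two ways by \eqref{rec} gives
\[ \Phi_{a+1}q_{m-1}+\omega_a\Phi_{a-1}q_{m-1}=\Phi_aq_m+\Lambda_{m-1}\Phi_aq_{m-2}. \]
This can be rewritten in either of the forms
\begin{align*}
X_{a,m}&=\Lambda_{m-1}X_{a-1,m-1}+(\omega_a-\Lambda_{m-1})\Phi_{a-1}q_{m-1},\\
Y_{a,m}&=Y_{a+1,m-1}+(\omega_{a+1}-\Lambda_{m-1})\Phi_aq_{m-2}.
\end{align*}
The differences in parentheses are nonnegative by \eqref{ineq}, and induction on $m$ applies.
\end{proof}

The polynomial $q_m-d\,q_{m-1}$ is not positive definite when $d>0$ and $m\ge1$. For small $d$, the following multipliers make it so.

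\begin{lemma}\label{pairs}
Let $0\le d\le1/n$ and $V_m:=q_m-d\,q_{m-1}$. Then

{\rm(a)} $p_aV_m\succeq(1-nd)\,p_aq_m\succeq0$ for $a\ge m$;

{\rm(b)} $(G_{a+1}+d\,p_a)V_m\succeq0$ for $a\ge m+1$.
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. We use Lemma \ref{XY} with $\Phi=q$. By \eqref{con1},
\[ p_a(q_m-\sigma_aq_{m-1})=Y_{a,m}+(\Lambda_a-\sigma_a^2)q_{a-1}q_{m-1}+\sigma_a(q_{a-1}q_m-q_aq_{m-1}). \]
The last bracket is $X_{a-1,m}$ if $a>m$ and zero if $a=m$, so the right-hand side is positive definite. As $\sigma_a\ge1/n$, we get $np_aq_m\succeq p_aq_{m-1}$, which implies (a).

From \eqref{con1} we also have $G_{a+1}=q_{a+1}-\sigma_a\sigma_{a+1}q_{a-1}$. Therefore
\begin{align*}
(G_{a+1}+d\,p_a)V_m={}&G_{a+1}q_m+d(\sigma_a-d)q_{a-1}q_m+d^2X_{a-1,m}\\
&+d\,X_{a,m}+d\,\sigma_a(\sigma_{a+1}-d)q_{a-1}q_{m-1}.
\end{align*}
All five terms are positive definite, because $d\le\sigma_a\le\sigma_{a+1}$.
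\end{proof}

\section{Zeros and expansions of the Levenshtein-type polynomials}

From now on $-1\le\ell<t_{k,1}^{1,0}$ and $s>t_{k,k}^{1,0}$, and we put
\[ x:=-\ell,\qquad \tau:=t_{k+1,k+1}=-t_{k+1,1}. \]
The polynomials $\tp_m$, $m\le k$, are positive on $[x,\infty)$. By \eqref{con1}, so are $G_m$, $q_m$, and $p_m$ for $m\le k$. It follows by interlacing that $G_{k+1}(x)$ has the sign of $x-\tau$. Likewise $p_m>0$ on $[s,\infty)$ for $m\le k$, and then $q_m>0$ there for $m\le k-1$ by \eqref{con2}.

We first recall the construction from \cite[Sections 2 and 3]{BDHSS}, in a form symmetric in $\ell$ and $s$. Let $T_j(t,y):=\sum_{m=0}^jp_m(t)p_m(y)/N_m$. For $j\le k$, the monic multiple of $P_j^{1,\ell}$ is
\[ Q_j(t):=N_jT_j(t,\ell)/p_j(\ell), \]
so that $P_j^{1,\ell}=Q_j/Q_j(1)$ and $t_{k,k}^{1,\ell}$ is the largest zero of $Q_k$. The Christoffel--Darboux formula and \eqref{con1} give
\begin{equation}\label{Q}
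(t-\ell)Q_j=p_{j+1}+\frac{\tp_{j+1}(x)}{\tp_j(x)}\,p_j=G_{j+1}+\frac{G_{j+1}(x)}{\tp_j(x)}\,p_j.
\end{equation}
For $0\le j\le k-1$ define
\begin{equation}\label{R}
\begin{split}
R_j(t)&:=c_j\left(\frac{T_j(t,s)}{p_{j+1}(s)}-\frac{T_j(t,\ell)}{p_{j+1}(\ell)}\right)\\
&\phantom{:}=c_j\sum_{m=0}^j\left(\frac{p_m(s)}{p_{j+1}(s)}+(-1)^{j-m}\frac{\tp_m(x)}{\tp_{j+1}(x)}\right)\frac{p_m(t)}{N_m},
\end{split}
\end{equation}
where $c_j>0$ makes $R_j$ monic. Replacing $T_j$ by $T_{j+1}$ does not change \eqref{R}. Hence
\begin{equation}\label{repr}
\int R_jF\,d\chi=c_j\left(\frac{F(s)}{p_{j+1}(s)}-\frac{F(\ell)}{p_{j+1}(\ell)}\right),\qquad\deg F\le j+1.
\end{equation}
In particular, $R_j$ is orthogonal to all polynomials of lower degree with respect to $d\nu:=(t-\ell)(s-t)d\chi$. The Gauss quadrature for $\chi$ at the zeros of $p_k$ shows that $\int F^2d\nu>0$ for $F\ne0$, $\deg F\le k-2$. Thus $R_0,\dots,R_{k-1}$ are the unique monic orthogonal polynomials for $\nu$, that is, the monic multiples of the polynomials $P_j^{1,\ell,s}$ of \cite{BDHSS}. They satisfy a recurrence $R_{j+1}=(t-a_j)R_j-e_jR_{j-1}$ with $e_j>0$.

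Let $\delta_j$ be the sum of the zeros of $R_j$ (so $\delta_0=0$), and put
\[ R:=R_{k-1},\quad \delta:=\delta_{k-1},\quad W:=(t-\ell)(t-s)R,\quad f=f_{2k}^{(n,\ell,s)}:=WR. \]
The monic normalization of $f$ has no effect on the bounds. The sum of the zeros of $f$ is
\[ \Sigma=s-x+2\delta. \]

\begin{lemma}\label{Wlem}
The zeros of $W$ are $\ell=\beta_0<\beta_1<\dots<\beta_k=s$, and they strictly interlace with those of $p_k$. Moreover,
\begin{equation}\label{W}
W=G_{k+1}+\alpha p_k+b\,p_{k-1},
\end{equation}
where $\alpha=x-s-\delta$ and $b$ has the sign of $t_{k,k}^{1,\ell}-s$.
\end{lemma}

\begin{proof}
The polynomial $W$ is $\chi$-orthogonal to all polynomials of degree at most $k-2$. Solving $W(\ell)=W(s)=0$, we find
\begin{equation}\label{W2}
W=(t-z)p_k-\kappa p_{k-1},\qquad \kappa=\frac{s-\ell}{\phi+\psi},\qquad z=s-\kappa\phi=\ell+\kappa\psi,
\end{equation}
where $\phi:=p_{k-1}(s)/p_k(s)>0$ and $\psi:=\tp_{k-1}(x)/\tp_k(x)>0$. As $\kappa>0$, the function $W/p_k$ increases from $-\infty$ to $\infty$ on each of the $k+1$ intervals cut out by the zeros of $p_k$. This proves the first claim.

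By \eqref{rec} and \eqref{con1}, formula \eqref{W2} takes the form \eqref{W} with $b=\sigma_k(1-\sigma_k)-\kappa$, and $-\alpha$ is the sum of the zeros of $W$. When $s$ runs from $t_{k,k}^{1,0}$ to $\infty$, the number $\kappa$ increases strictly from $0$ to $\infty$. At the one point where $b=0$ we have $W=(t-\ell)Q_k$ by \eqref{Q}, so that point is $s=t_{k,k}^{1,\ell}$.
\end{proof}

By \eqref{W2} the zeros of $W$ add up to $z-\sigma_k$. Condition \eqref{Sigma} can therefore be tested without finding the $\beta_i$:
\[ \Sigma=(s-\ell)\,\frac{\psi-\phi}{\psi+\phi}-\frac{2k}{2k+n-2}. \]

The next lemma is the part of \cite[Theorem 3.2]{BDHSS} that we need. It makes no claim about the sign of $\rho_{k+1}$, which can be negative (see Theorem \ref{sharp}).

\begin{lemma}\label{QFlem}
If $s<1$, there are unique weights $\rho_0,\dots,\rho_{k+1}$ such that
\begin{equation}\label{QF}
F_0=\int F\,d\mu=\rho_{k+1}F(1)+\sum_{i=0}^k\rho_iF(\beta_i),\qquad\deg F\le2k.
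\end{equation}
They satisfy $\rho_0,\dots,\rho_k>0$ and $\rho_{k+1}=f_0/f(1)=\int W\,d\mu/W(1)$.
\end{lemma}

\begin{proof}
The node polynomial $(1-t)W$ is $\mu$-orthogonal to all polynomials of degree at most $k-2$, so the interpolatory quadrature is exact up to degree $2k$. Let $F$ be one of $(s-t)R^2$, $(t-\ell)R^2$, and $(t-\ell)(s-t)R^2/(t-\beta_i)^2$, $1\le i\le k-1$. Then $F$ is positive at the zeros of $p_k$, so $\int F\,d\chi>0$ by Gauss quadrature. Applying \eqref{QF} to $(1-t)F$ gives $\rho_0>0$, $\rho_k>0$, and $\rho_i>0$, respectively. Applying it to $f$ and to $W$ gives the formulas for $\rho_{k+1}$.
\end{proof}

We now come to the expansion on which the main theorem rests. Put $\epsilon_m:=\Lambda_mq_{m-1}(x)/q_m(x)$ for $0\le m\le k$. By \eqref{rec}, $\epsilon_{m+1}=\Lambda_{m+1}/(x-\epsilon_m)$ with a positive denominator. Since $\Lambda_m$ is nondecreasing, induction gives
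\begin{equation}\label{eps}
0=\epsilon_0\le\epsilon_1\le\dots\le\epsilon_k.
\end{equation}

\begin{theorem}\label{expansion}
Let $0\le j\le k-1$.

{\rm(a)} If $s\le x$, then
\[ R_j=\sum_{\substack{0\le m\le j\\ m\equiv j\ (\mathrm{mod}\ 2)}}K_m\,(q_m-d_mq_{m-1}), \]
where $K_m>0$, $K_j=1$, and $d_m\le\max\{\delta_j,0\}$.

{\rm(b)} If $s\le x$ and $G_{j+2}(x)\ge0$, then $\delta_j\le0$. If $s\ge x$ and $G_{j+2}(x)\le0$, then $\delta_j\ge0$.
\end{theorem}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. Taking $F=(1+t)q_m$ in \eqref{repr}, we obtain
\[ R_j=c_j\sum_{m=0}^j\frac{u_m+(-1)^{j-m}v_m}{\widehat N_m}\,q_m, \]
where
\[ u_m:=\frac{(1+s)q_m(s)}{p_{j+1}(s)}>0,\qquad v_m:=\frac{(1-x)q_m(x)}{\tp_{j+1}(x)}\ge0. \]
Pairing consecutive terms gives the form in (a), with $K_m>0$, $K_j=1$, $d_0:=0$, and
\[ d_m:=\Lambda_m\frac{v_{m-1}-u_{m-1}}{u_m+v_m},\qquad1\le m\le j. \]
The coefficient of $t^{j-1}$ shows that $d_j=\delta_j$.

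(a) If $x=1$, then all $d_m\le0$. Otherwise put $\theta_m:=u_m/v_m$, so that
\[ d_m=\epsilon_m\,\frac{1-\theta_{m-1}}{1+\theta_m}. \]
Since $s\le x$, \eqref{ratio} gives $q_m(s)/q_{m-1}(s)\le q_m(x)/q_{m-1}(x)$. Hence $\theta_m$ is nonincreasing in $m$. Together with \eqref{eps}, this shows that $d_m>0$ implies $d_m\le d_j=\delta_j$.

(b) The sign of $\delta_j$ is that of $v_{j-1}-u_{j-1}$. By \eqref{con2} and \eqref{ratio}, the function $U(t):=(1+t)q_{j-1}(t)/p_{j+1}(t)$ decreases on $(t_{k,k}^{1,0},\infty)$, an interval containing both $s$ and $x$. The first identity in \eqref{con2} and its reflection add up to $(t-1)p_{j+1}+(t+1)\tp_{j+1}=2G_{j+2}$. Therefore
\[ v_{j-1}-u_{j-1}=U(x)-U(s)-\frac{2q_{j-1}(x)G_{j+2}(x)}{p_{j+1}(x)\,\tp_{j+1}(x)}, \]
and both claims follow.
\end{proof}

\begin{lemma}\label{region}
Let $(\ell,s)$ be admissible, and let $\delta^+:=\max\{\delta,0\}$.

{\rm(a)} If $\ell\le t_{k+1,1}$ or $\ell+s\le-2/n$, then $s<x$, $\delta\le0$, and $\Sigma<0$.

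{\rm(b)} If $\Sigma\le0$, then $s\le x$, $\delta^+\le\alpha$, and $\delta^+<1/n$.
\end{lemma}

\begin{proof}
(a) It suffices to prove $s<x$ and $\delta\le0$. We have $b>0$, and evaluating \eqref{W} at $\ell$ and at $s$ gives
\[ \alpha\tp_k(x)=G_{k+1}(x)+b\,\tp_{k-1}(x),\qquad G_{k+1}(s)=-\alpha p_k(s)-b\,p_{k-1}(s). \]
Suppose that $x\ge\tau$. The first equation gives $\alpha>0$, and the second then gives $G_{k+1}(s)<0$. So $s<\tau\le x$, and $\delta\le0$ by Theorem \ref{expansion}(b).

Suppose instead that $x-s\ge2/n$. Then $x-(\sigma_{m+1}-\sigma_m)\ge s+(\sigma_{m+1}-\sigma_m)$ for all $m$, by \eqref{ineq}. Induction with the last recurrence in \eqref{rec} and its reflection gives
\[ \tp_{m+1}(x)/\tp_m(x)\ge p_{m+1}(s)/p_m(s)>0,\qquad0\le m\le k-1. \]
Hence $\tp_m(x)/\tp_k(x)\le p_m(s)/p_k(s)$, and by \eqref{R} the polynomial $R$ is a nonnegative combination of the $p_m$. Its second coefficient $-\delta$ is therefore nonnegative.

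(b) If $s>x$, then $x<\tau$ by (a). Theorem \ref{expansion}(b) then gives $\delta\ge0$, whence $\Sigma>0$. So $s\le x$. Now $\alpha+\delta=x-s\ge0$ and $\alpha-\delta=-\Sigma\ge0$, which means that $\alpha\ge|\delta|$. Finally, if $\delta>0$, then $x-s<2/n$ by (a), and $\delta\le(x-s)/2<1/n$.
\end{proof}

\section{Bounds for cardinalities and energies}

Since $f=G_{2k}-\Sigma\,G_{2k-1}+\cdots$, the coefficient $f_{2k-1}$ is a positive multiple of $-\Sigma$. We show that this coefficient is the only one that has to be checked.

\begin{theorem}\label{PD}
If $(\ell,s)$ is admissible and $\Sigma\le0$, then $f\in\Fge$, and $f_i>0$ for $0\le i\le2k-2$.
\end{theorem}

\begin{proof}
Let $V_m:=q_m-\delta^+q_{m-1}$. By Lemma \ref{region}(b) and Theorem \ref{expansion}(a), $R$ is the sum of $V_{k-1}$ and a nonnegative combination of the $q_m$ and $V_m$ with $m\le k-1$. Since $\delta^+<1/n$, Lemma \ref{pairs} gives
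\begin{equation}\label{pR}
(G_{k+1}+\delta^+p_k)R\succeq0,\qquad p_kR\succeq0,\qquad p_{k-1}R\succeq(1-n\delta^+)\,p_{k-1}q_{k-1}.
\end{equation}
By \eqref{W},
\[ f=(G_{k+1}+\delta^+p_k)R+(\alpha-\delta^+)p_kR+b\,p_{k-1}R, \]
where $\alpha\ge\delta^+$ and $b>0$. Thus $f\succeq b(1-n\delta^+)p_{k-1}G_{k-1}$, and the latter polynomial belongs to $\Fgt$ and has degree $2k-2$.
\end{proof}

For the energy bound we need the following form of \cite[Theorem 3.1]{CK}. \emph{Let $\Phi_0=1,\Phi_1,\dots,\Phi_N$ satisfy $\Phi_{j+1}=(t-a_j)\Phi_j-e_j\Phi_{j-1}$ with $a_j$ real and $e_j>0$, and let $r_1<\dots<r_N$ be the zeros of $\Phi_N$. Then for $m<N$ the product $\prod_{i=1}^m(t-r_i)$ is a nonnegative combination of $\Phi_0,\dots,\Phi_m$.} It is stated in \cite{CK} for orthogonal polynomials, which by Favard's theorem covers every such finite sequence.

\begin{lemma}\label{partial}
Let $(\ell,s)$ be admissible, $\Sigma\le0$, and $\Pi_m:=\prod_{i=1}^m(t-\beta_i)$. Then $(t-\ell)\Pi_m^2$ and $(t-\ell)\Pi_m\Pi_{m+1}$ are positive definite for $0\le m\le k-1$.
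\end{lemma}

\begin{proof}
By \eqref{W2}, the quoted theorem applies to $p_0,\dots,p_k,W$. Hence
\[ (t-\ell)\Pi_m\succeq0,\qquad m\le k-1. \]
For $j\le k-2$ we have $G_{j+2}(x)>0$. As $s\le x$, Theorem \ref{expansion} gives first $\delta_j\le0$ and then $R_j\succeq0$. Applying the quoted theorem to $R_0,\dots,R_{k-1}$, we get $\Pi_m\succeq0$ for $m\le k-2$. Taking products settles all cases with $m\le k-2$.

For $m=k-1$ the two polynomials are $(t-\ell)R^2$ and $f$, and Theorem \ref{PD} covers $f$. By \eqref{R}, $R=S+cQ_{k-1}$, where $c>0$ and $S$ is a positive multiple of $T_{k-1}(t,s)\succeq0$. Using \eqref{Q}, we obtain
\[ (t-\ell)R^2=S\cdot(t-\ell)\Pi_{k-1}+c\left(p_k+\frac{\tp_k(x)}{\tp_{k-1}(x)}\,p_{k-1}\right)R. \]
The first term is a product of positive definite polynomials, and the second is positive definite by \eqref{pR}.
\end{proof}

We can now prove the main theorem. As in \cite{CK}, $H(F;h)$ denotes the polynomial of degree less than $\deg F$ that interpolates $h$ at the zeros of $F$, counted with multiplicity.

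\begin{theorem}\label{main}
Let $n\ge2$, $k\ge1$, and let $(\ell,s)$ be admissible. The following are equivalent:
\begin{itemize}
\item[(i)] $\ell+s+2(\beta_1+\dots+\beta_{k-1})\le0$;
\item[(ii)] $f=f_{2k}^{(n,\ell,s)}$ belongs to $\mathcal F_{n,\ell,s}$;
\item[(iii)] $H((t-s)f;h)$ is positive definite for every absolutely monotone $h$;
\item[(iv)] some $F\in\mathcal F_{n,\ell,s}$ of degree at most $2k$ has $F_0=\rho_{k+1}F(1)$.
\end{itemize}
These conditions hold whenever $\ell\le t_{k+1,1}$ or $\ell+s\le-2/n$, and they fail whenever $\ell+s>0$. When they hold, $\rho_{k+1}>0$ and
\begin{equation}\label{card}
\mathcal A(n;[\ell,s])\le\frac{f(1)}{f_0}=\frac1{\rho_{k+1}}.
\end{equation}
If, in addition, $M=1/\rho_{k+1}$ is an integer, then for every absolutely monotone $h$
\begin{equation}\label{energy}
\mathcal E(n,M,\ell;h)\ge M^2\sum_{i=0}^k\rho_ih(\beta_i).
\end{equation}
Neither bound can be improved by a polynomial of degree at most $2k$ in \eqref{LP1} or \eqref{LP2}.
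\end{theorem}

\begin{proof}
Clearly $f\le0$ on $[\ell,s]$. So (i) implies (ii) by Theorem \ref{PD}, and (ii) implies (i) because $f_{2k-1}\ge0$.

Let $F\in\mathcal F_{n,\ell,s}$ have degree at most $2k$. By Lemma \ref{QFlem}, $F_0\le\rho_{k+1}F(1)$, with equality exactly when $F$ vanishes at $\beta_0,\dots,\beta_k$. In that case the interior zeros are multiple, and $F$ is a positive multiple of $f$. This proves that (ii) and (iv) are equivalent. Together with \eqref{LP1}, it also gives \eqref{card} and its optimality.

Let $g:=H((t-s)f;h)$. Following \cite{CW} and \cite{BDHSS}, we write $g$ in Newton's form for the nodes $\ell,\beta_1,\beta_1,\dots,\beta_k,\beta_k$. The divided differences of $h$ are nonnegative, so $g$ is a nonnegative combination of $1$ and the polynomials in Lemma \ref{partial}. Thus (i) implies (iii).

Conversely, take $h(t)=e^{y(t-s)}/y$ and let $y\to\infty$. All interpolation data tend to zero, except for $h'(s)=1$. Hence $g\to f/f'(s)$, where $f'(s)>0$. So (iii) implies $f\succeq0$, and therefore (i).

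By the remainder formula for Hermite interpolation, $h-g$ is at each point of $[\ell,1)$ a nonnegative multiple of $(t-\ell)(t-s)^2R^2$. Hence $g\le h$ there. If $M=1/\rho_{k+1}$ and $\deg F\le2k$, then \eqref{QF} gives
\[ M(MF_0-F(1))=M^2\sum_{i=0}^k\rho_iF(\beta_i). \]
For $F\le h$ this is at most the right-hand side of \eqref{energy}, with equality for $F=g$. This proves \eqref{energy} and its optimality. The claims about the range of $(\ell,s)$ are contained in Lemma \ref{region}.
\end{proof}

\begin{remark}
When \eqref{Krein} fails, the remedy proposed in \cite{BDHSS} is to decrease $\ell$ until it holds. The proof above shows that $f$ is the only optimal polynomial of degree at most $2k$, up to scaling. So under (i), that remedy gives a strictly weaker bound of degree $2k$ than \eqref{card}.
\end{remark}

Designs of strength $2k+1$ with $k+1$ inner products are universally optimal \cite{CK}. The next statement is a counterpart for strength $2k$. For $k=1$, that is, for embeddings of strongly regular graphs, the energy assertion is due to Boyvalenkov, Cherkashin, and Dragnev \cite[Section 7]{BCD}.

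\begin{corollary}\label{designs}
Let $C\subset\mathbb S^{n-1}$ be a spherical design of strength exactly $2k$ whose distinct points have exactly $k+1$ inner products $\ell=\beta_0<\dots<\beta_k=s$. If these numbers satisfy \eqref{Sigma}, then $|C|=\mathcal A(n;[\ell,s])$ and $E(C;h)=\mathcal E(n,|C|,\ell;h)$ for every absolutely monotone $h$.
\end{corollary}

\begin{proof}
Let $|C|^2\pi_i$ be the number of ordered pairs in $C$ with inner product $\beta_i$. The design property says that $F_0=F(1)/|C|+\sum\pi_iF(\beta_i)$ for $\deg F\le2k$. So the measure with masses $\pi_i(1-\beta_i)$ at the $k+1$ points $\beta_i$ has the same moments as $\chi$ up to degree $2k-1$. It follows that the zeros of $p_k$ lie in $(\ell,s)$, and that $\prod_{i=0}^k(t-\beta_i)$ is $\chi$-orthogonal to all polynomials of degree at most $k-2$. This product is therefore $W$, and $\rho_i=\pi_i$, $\rho_{k+1}=1/|C|$.

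The monic polynomial $F=(t-1)Wp_{k-1}$ has degree $2k+1$, and $F_0=-bN_{k-1}$ by \eqref{W} and \eqref{con1}, provided that \eqref{W} is read in the basis $p_{k+1},p_k,p_{k-1}$. Summing $F$ over all pairs of points of $C$ gives
\[ bN_{k-1}|C|^2=\sum_{\xi,\eta\in C}G_{2k+1}(\langle\xi,\eta\rangle)>0, \]
since $C$ is not a $(2k+1)$-design. Thus $(\ell,s)$ is admissible, and $C$ attains \eqref{card} and \eqref{energy}.
\end{proof}

We next show that the bounds do not extend to all admissible pairs by any other method either. Let
\[ D:=\frac{p_k(1)}{\int p_k\,d\mu}=\binom{n+k-1}{k}+\binom{n+k-2}{k-1} \]
be the Delsarte--Goethals--Seidel bound for $2k$-designs \cite{DGS}.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $k\ge1$.

{\rm(a)} For every $\ell\in(t_{k+1,1},t_{k,1}^{1,0})$ there is an admissible pair $(\ell,s)$ with $\rho_{k+1}<0$. Hence, for fixed $\ell$, the bound \eqref{card} is true for all admissible $s$ if and only if $\ell\le t_{k+1,1}$.

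{\rm(b)} For every integer $M>D$ there is an admissible pair with $\rho_{k+1}=1/M$ for which \eqref{card} is false, and \eqref{energy} is false for some absolutely monotone $h$.
\end{theorem}

\begin{proof}
By \eqref{W2}, the polynomials $W$, $R$, and $f$ depend continuously on $(\ell,s)$.

(a) Here $G_{k+1}(x)<0$. Suppose first that $t_{k,k}^{1,\ell}<1$. At $s=t_{k,k}^{1,\ell}$ we have $W=(t-\ell)Q_k$, and \eqref{Q} gives $\int W\,d\mu<0$. So $\rho_{k+1}<0$ at this $s$ and at all slightly smaller ones. If $t_{k,k}^{1,\ell}\ge1$, we use $s=1$ instead. There $f_0=-\int(t-\ell)R^2d\chi<0$ by Gauss quadrature, so $\rho_{k+1}<0$ for $s$ slightly less than $1$.

(b) Take a code $C$ of $M+1$ points with nonnegative inner products. Fix $s<1$ larger than $\tau$, than $t_{k,k}^{1,0}$, and than all inner products of distinct points of $C$. As $\ell$ increases to $t_{k,1}^{1,0}$, we have $\kappa\to0$ and $W\to(t-s)p_k$ in \eqref{W2}. Hence $b$ is eventually positive, and $\rho_{k+1}\to1/D$ because $\int(1-t)p_k\,d\mu=0$.

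At $\ell=-\tau$, formula \eqref{Q} gives $t_{k,k}^{1,\ell}=\tau<s$, so $b<0$. Let $\ell_1$ be the largest zero of $b$ in $(-\tau,t_{k,1}^{1,0})$. By the proof of (a), $\rho_{k+1}<0$ at $\ell_1$. Consequently $\rho_{k+1}=1/M$ for some $\ell\in(\ell_1,t_{k,1}^{1,0})$, and this pair $(\ell,s)$ is admissible. Since $\ell<0$, the code $C$ violates \eqref{card}. For $h(t)=e^{y(t-s)}$, the energy of any $M$ points of $C$ tends to $0$ as $y\to\infty$, whereas the right-hand side of \eqref{energy} is at least $M^2\rho_k>0$.
\end{proof}

For $\Sigma>0$, Theorem \ref{main} shows that no polynomial of degree at most $2k$ gives the value $1/\rho_{k+1}$ in \eqref{LP1}. We do not determine the optimum of the linear program in that case.

\section{The range of the $\ell$-strengthened Krein condition}

The polynomials in \eqref{Krein} are defined in \cite{BDHSS} for $\ell<t_{k,1}^{1,0}$, and $\ell(n,k)$ denotes the supremum of the values of $\ell$ for which \eqref{Krein} holds. Conjecture 4.2 there asserts that the condition holds on all of $[-1,\ell(n,k)]$. Strict positivity is an open condition, so at the right endpoint this has to be understood with $\Fge$ in place of $\Fgt$.

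\begin{theorem}\label{conj}
Let $n\ge2$ and $k\ge1$. Then $-1<\ell(n,k)\le t_{k+1,1}$, and a number $\ell\in[-1,t_{k,1}^{1,0})$ satisfies \eqref{Krein} if and only if $\ell<\ell(n,k)$. At $\ell=\ell(n,k)$ all products in \eqref{Krein} belong to $\Fge$.
\end{theorem}

\begin{proof}
If $x\le\tau$, then by \eqref{Q} the monic polynomial $(t-\ell)Q_k$ has a nonpositive zeroth Gegenbauer coefficient. No multiple of it lies in $\Fgt$, so \eqref{Krein} fails. If $x\ge\tau$, then \eqref{Q} shows that $Q_i(1)>0$ for $i\le k$, and we may replace $P_i^{1,\ell}$ by $Q_i$.

Fix $0\le j\le i\le k$ with $j\le k-1$, and let $x$ vary in $(\tau,1]$. We shall find a positive multiple of $(t-\ell)Q_iQ_j$ in which every Gegenbauer coefficient is either always positive or nondecreasing in $x$.

\smallskip
\emph{Step 1: a comparison of ratios.} Put $\gamma_a:=G_a(x)/G_{a-1}(x)$ for $1\le a\le k+1$, and $\widehat\gamma_m:=q_m(x)/q_{m-1}(x)$ for $1\le m\le k$. These numbers are positive, and $\gamma_1=\widehat\gamma_1=x$. With primes denoting derivatives in $x$,
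\[ \gamma_{a+1}=x-\lambda_a/\gamma_a,\qquad \gamma_{a+1}'=1+\lambda_a\gamma_a'/\gamma_a^2. \]
The same relations hold for $\widehat\gamma_m$, with $\Lambda_m$ in place of $\lambda_a$. We claim that
\[ \gamma_a\le\widehat\gamma_m\quad\text{and}\quad\gamma_a'\ge\widehat\gamma_m'\ge1\qquad\text{for }m\le a. \]
For $m=1$ this says that $\gamma_a\le x$ and $\gamma_a'\ge1$, which is clear. The step from $(a,m)$ to $(a+1,m+1)$ follows from $\lambda_a\ge\Lambda_m$. Thus $\gamma_a/\widehat\gamma_m$ is at most $1$ and is nondecreasing in $x$.

Let $\gamma:=\gamma_{i+1}$ and
\[ B_m:=G_{i+1}q_m-\gamma\epsilon_mG_iq_{m-1},\qquad0\le m\le j. \]
For $m\ge1$, the factor $\gamma\epsilon_m=\Lambda_m\gamma_{i+1}/\widehat\gamma_m$ is nondecreasing in $x$ and is at most $\Lambda_m\le\lambda_{i+1}$. By the inequality $Y_{i+1,m}\succeq0$ of Lemma \ref{XY} with $\Phi=G$, the Gegenbauer coefficients of $B_m$ are nonnegative. They are also nonincreasing in $x$.

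\smallskip
\emph{Step 2: the expansion of $Q_j$.} The reproducing property of $T_j$, applied to $(1+t)q_m$ with $m<j$, gives
\[ Q_j=q_j+\sum_{m=0}^{j-1}(-1)^{j-m}w_mq_m,\qquad w_m:=\frac{N_j(1-x)q_m(x)}{\widehat N_m\,\tp_j(x)}\ge0. \]
Define $w_j$ by the same formula. Then $w_{m-1}=\epsilon_mw_m$ for $1\le m\le j$. By \eqref{con1}, $q_m$ is a positive combination of $\tp_0,\dots,\tp_m$, so each $w_m$ is nonincreasing in $x$ by \eqref{ratio}. The second identity in \eqref{con2} gives $\widehat N_j=(1-\sigma_{j+1})N_j$ and
\[ (1-x)q_j(x)=(1-\sigma_{j+1})\tp_j(x)-\tp_{j+1}(x). \]
Hence $w_j<1$.

\smallskip
\emph{Step 3: the decomposition.} Let $r:=\gamma/(1-\sigma_i)$. We have
\[ (1+r)(t-\ell)Q_i=G_{i+1}+\gamma G_i+r(t-\ell)p_i. \]
Indeed, by \eqref{Q} and \eqref{con2} each side is $(1+r)G_{i+1}$ plus a constant multiple of $p_i$, and both sides vanish at $\ell$. Multiplying by $Q_j$ and using Step 2, we arrive at
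\begin{equation}\label{decomp}
\begin{split}
(1+r)(t-\ell)Q_iQ_j={}&r\,p_i\left(p_{j+1}+\frac{\tp_{j+1}(x)}{\tp_j(x)}\,p_j\right)+\gamma G_iq_j\\
&+(1-w_j)G_{i+1}q_j+\sum_{m=0}^j(-1)^{j-m}w_mB_m.
\end{split}
\end{equation}
The first term on the right belongs to $\Fgt$ and has degree $i+j+1$. Its coefficients, and those of $\gamma G_iq_j$, are nondecreasing in $x$. The polynomial $B_m$ has the parity of $i+m+1$.

Consider the coefficient of $P_N^{(n)}$ in \eqref{decomp}, where $N\le i+j+1$. If $N\equiv i+j+1\pmod 2$, then only the $B_m$ with a plus sign contribute, and the coefficient is positive for all $x\in(\tau,1]$. If $N\equiv i+j\pmod2$, then the second line contributes only through the terms $-w_mB_m$. By Steps 1 and 2, the coefficient is then nondecreasing in $x$. It is positive at $x=1$, where all $w_m$ vanish.

It follows that the set of $x$ for which \eqref{Krein} holds is a finite intersection of intervals of the form $(x_0,1]$ with $\tau\le x_0<1$. The statement about the endpoint follows by continuity.
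\end{proof}

\section{Examples and comparisons}

\subsection{The gain over the Krein condition}

For $k=1$, \eqref{Q} gives $\ell(n,1)=t_{2,1}=-1/\sqrt n$, in agreement with the table in \cite[Section 5.1]{BDHSS}. Now let $k\ge2$. Since $Q_1=t-(1-x)/(nx-1)$, the coefficient of $G_{k+1}$ in $(t-\ell)Q_kQ_1$ is
\begin{equation}\label{obstr}
\frac{G_{k+1}(x)}{\tp_k(x)}-\frac{1-x}{nx-1}.
\end{equation}
This is negative at $x=\tau$. So $\ell(n,k)<t_{k+1,1}$ for all $n\ge2$ and $k\ge2$.

At $\ell=t_{k+1,1}^{1,0}$ the first term in \eqref{obstr} equals $\sigma_{k+1}$. For fixed $k$ this is $O(1/n)$, while $x=O(n^{-1/2})$ by \eqref{rec}. Hence \eqref{obstr} is negative for large $n$. Thus, for fixed $k\ge2$ and large $n$, condition \eqref{Krein} fails on the whole interval $t_{k+1,1}^{1,0}<\ell<t_{k,1}^{1,0}$ to which the degree $2k$ is assigned in \cite[Section 3]{BDHSS}. Theorem \ref{main} covers the part $\ell\le t_{k+1,1}$ of that interval for all admissible $s$, and the rest of it whenever \eqref{Sigma} holds.

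\subsection{The endpoint $\ell=t_{k+1,1}$}

Here the admissible values of $s$ fill the interval $(t_{k,k}^{1,0},\tau)$. At its two ends $W$ tends to $(t-\ell)p_k$ and to $G_{k+1}$, so $\rho_{k+1}$ tends to $1/D$ and to $0$. For this $\ell$, therefore, \eqref{energy} provides a bound of degree $2k$ for every cardinality $M>D$.

\subsection{Degrees two and four}

For $k=1$, condition \eqref{Sigma} reads $\ell+s\le0$, and \eqref{card} is the classical bound $n(1-\ell)(1-s)/(1+n\ell s)$ from \cite{DGS}. For $k=2$, the bound in \cite[Section 5.4]{BDHSS} is stated subject to three inequalities, which express $f_3\ge0$, $f_2\ge0$, and $f_1\ge0$. By Theorem \ref{PD}, the first implies the other two for admissible pairs.

Equality in our bounds does occur outside the range of \eqref{Krein}. The Leech lattice gives rise to a design of strength $4$ with $2025$ points on $\mathbb S^{21}$ and inner products $-4/11$, $-1/44$, and $7/22$. Its optimality in restricted classes of codes is studied by direct computation in \cite{BCD}. For this code $\Sigma=-1/11$, so it is an instance of Corollary \ref{designs}. On the other hand, \eqref{obstr} equals $12/275-1/11<0$ for $n=22$, $k=2$, $\ell=-4/11$, so the $\ell$-strengthened Krein condition fails.

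\begin{thebibliography}{99}

\bibitem{Ask} R. Askey, Linearization of the product of orthogonal polynomials, in \emph{Problems in Analysis}, Princeton Univ. Press, 1970, 131--138.

\bibitem{BCD} P. Boyvalenkov, D. Cherkashin, and P. Dragnev, Universal optimality of $T$-avoiding spherical codes and designs, arXiv:2501.13906.

\bibitem{BCDG} P. Boyvalenkov, D. Cherkashin, P. Dragnev, and P. Grabner, Levenshtein-type bounds for $(a,b)$-avoiding spherical codes, arXiv:2611.08709.

\bibitem{BDHSS-CA} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, Universal lower bounds for potential energy of spherical codes, \emph{Constr. Approx.} 44 (2016), 385--415.

\bibitem{BDHSS} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, On spherical codes with inner products in a prescribed interval, \emph{Des. Codes Cryptogr.} 87 (2019), 299--315. Statement numbers refer to arXiv:1801.07334.

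\bibitem{BDHSS-H} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, and M. Stoyanova, Universal bounds for size and energy of codes of given minimum and maximum distances, \emph{IEEE Trans. Inform. Theory} 67 (2021) (arXiv:1910.07274).

\bibitem{CK} H. Cohn and A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CW} H. Cohn and J. Woo, Three-point bounds for energy minimization, \emph{J. Amer. Math. Soc.} 25 (2012), 929--958.

\bibitem{DGS} P. Delsarte, J.-M. Goethals, and J. J. Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{Gas} G. Gasper, Linearization of the product of Jacobi polynomials, II, \emph{Canad. J. Math.} 22 (1970), 582--593.

\bibitem{KL} G. A. Kabatyanskii and V. I. Levenshtein, Bounds for packings on a sphere and in space, \emph{Probl. Inform. Transm.} 14 (1978), 1--17.

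\bibitem{Lev} V. I. Levenshtein, Universal bounds for codes and designs, in \emph{Handbook of Coding Theory}, V. S. Pless and W. C. Huffman, Eds., Elsevier, 1998, 499--648.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, Amer. Math. Soc. Colloq. Publ. 23, 1939.

\bibitem{Szw} R. Szwarc, Orthogonal polynomials and a discrete boundary value problem, I, II, \emph{SIAM J. Math. Anal.} 23 (1992), 959--964, 965--969.

\bibitem{Y} V. A. Yudin, Minimal potential energy of a point system of charges, \emph{Discrete Math. Appl.} 3 (1993), 75--81.

\end{thebibliography}
\end{document}
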